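\documentclass[]{amsart}
\usepackage{times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}

\begin{document}
\title[Blow-up on the slow plane]{Blow-up on the slow plane for the viscous kinetic equation of rotating turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the kinetic equation for inertial waves, which describes weak
turbulence in the rapidly rotating 3D Navier-Stokes equations, with the exact
interaction coefficients and a dissipation $\nu|k|^{2\alpha}$ of any degree
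$\alpha\geq1$. Numerical computations indicate that its solutions become singular
at the plane of slow modes. We prove that dissipation does not prevent a
singularity. If the initial spectrum is axisymmetric and not identically zero on
the slow plane, then for all small $\nu>0$ the regular solution blows up within
a time independent of $\nu$. The blow-up is forced by the energy in two fixed
bounded shells, so it occurs for every $\alpha$. For $\alpha>5/2$ the energy
density itself becomes unbounded. We also show that, at small viscosity, an
axisymmetric force that does not vanish on the slow plane admits no regular
axisymmetric stationary spectrum.
\end{abstract}

\maketitle

\section{Introduction}
A basic question about rapidly rotating turbulence is how far it goes toward
becoming two-dimensional. The motion consists of inertial waves, whose frequency
vanishes on the plane $k_3=0$ orthogonal to the axis of rotation. This plane is
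called the slow plane. In the weakly nonlinear regime the spectral energy
density $e$ is described by a kinetic equation
\begin{equation}\label{e:intro}
\partial_t e+\nu|k|^{2\alpha}e=Q(e)+F,
\end{equation}
where $Q$ is a quadratic integral over resonant triads, $\nu>0$ is the
viscosity, and $F\geq0$ is the spectrum of a random force. The value $\alpha=1$
corresponds to the Navier-Stokes equations, and $\alpha>1$ to hyperviscosity.
The collision integral $Q$ was derived formally by Galtier \cite{G} and by
Cambon, Rubinstein, and Godeferd \cite{CRG}.

There is much evidence that solutions of \eqref{e:intro} are singular at the
slow plane. Greenspan \cite{Gr} showed that resonant triads do not feed the
exactly two-dimensional modes, but Waleffe \cite{W} argued that they carry
energy toward those modes. The stationary power-law spectrum of \cite{G} behaves
like $|k_3|^{-1/2}$; see also \cite{SS}. In \cite{BGSC}, Bellet, Godeferd, Scott,
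and Cambon integrated the kinetic equation numerically from isotropic data and
observed an integrable singularity at $k_3=0$. These works leave open whether a
smooth spectrum becomes singular in finite time or only grows large, and whether
a singularity can form at a positive viscosity.

The rigorous theory of related equations suggests that dissipation might
prevent it. Babin, Mahalov, and Nicolaenko \cite{BMN} proved that the periodic
Navier-Stokes equations are globally regular under fast rotation. In \cite{ST},
Soffer and Tran showed that an inviscid isotropic three-wave equation loses
energy to infinite wavenumbers, which is a mechanism that damping opposes.
Global solutions of damped three-wave equations were constructed by Nguyen and
Tran \cite{NT} for isotropic capillary waves, and by Gamba, Smith, and Tran
\cite{GST} for stratified flows with broadened resonances. Blow-up at a finite
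wavenumber was proved by Escobedo and Vel\'azquez \cite{EV} for the isotropic
Nordheim equation, where a conserved number of particles condenses. Three-wave
interactions do not conserve that number. Local theories for other
equations of fluid wave turbulence are developed in \cite{DIP,X}.

Our aim is to prove that solutions of \eqref{e:intro} blow up in finite time with
$\nu>0$, however large $\alpha$ is. We make no anisotropic approximation and no
assumption on the helicity. The initial data are only required to be
axisymmetric on the slow plane and large there compared to $\nu$
(Theorem~\ref{t:blowup}). This covers every nonzero continuous, rapidly decaying
isotropic spectrum at small viscosity, which is the setting of \cite{BGSC}.

Section~\ref{s:model} describes the equation and parametrizes its resonant
surfaces, and Section~\ref{s:setting} defines regular solutions. In
Section~\ref{s:apriori} we construct them locally in time. We also show that they
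can be continued as long as $(1+|k|)^me$ is bounded for some $m\geq0$ with
$m>5-2\alpha$.

Section~\ref{s:blowup} contains the proof of blow-up. The limit of $e$ at the
slow plane solves a closed equation, and the main step is to find a
\emph{compactly supported} weight whose moment is never decreased by the nonlinear
term. On such a moment any dissipation acts as a bounded damping. In
Section~\ref{s:forced} we apply the same estimate to the forced problem.

Some questions remain. We do not treat spectra that are not axisymmetric on the
slow plane, and we do not continue solutions past the blow-up time. For
$\alpha\leq5/2$ we prove only that weighted suprema of $e$ are unbounded. All the
results concern the kinetic equation, and we claim nothing about singularities
of the Navier-Stokes equations themselves.

\section{Kinetic equation}\label{s:model}

An inertial wave is labeled by a wave vector $k\in\R^3$ and a helicity $s=\pm1$.
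For three waves $(k,s)$, $(p,s_p)$, $(q,s_q)$ with $k+p+q=0$, let
\[
a=s|k|,\qquad b=s_p|p|,\qquad c=s_q|q|,\qquad
G=\frac{|p\times q|^2(a+b+c)^2}{a^2b^2c^2}.
\]
The coefficient $G$ is symmetric in the three waves. In units of twice the rotation
rate, the sum of their frequencies is
\[
\Omega=\frac{k_3}{a}+\frac{p_3}{b}+\frac{q_3}{c}.
\]
Write $e_k=e(k,s)$, $e_p=e(p,s_p)$, and $e_q=e(q,s_q)$. Up to a constant factor,
which we absorb in the unit of time, the collision integral is
(see \cite{W,G,CRG})
\begin{equation}\label{e:Q}
Q(e)(k,s)=\int(b-c)\big[(b-c)e_pe_q+(c-a)e_qe_k+(a-b)e_ke_p\big]\,d\mu_k .
\end{equation}
Here $d\mu_k=G\,\delta(\Omega)\,dp$, and the integral includes the sum over
$s_p$ and $s_q$.

We now make $\mu_k$ explicit. Let $\vartheta\in(0,\pi)$ be the angle between $k$
and the vertical. Let $\phi$ be the azimuth of $p$ around $k$, measured from the
projection of the vertical onto $k^\perp$. Put
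\[
x=\frac{b+c}{a},\quad y=\frac{b-c}{a},\quad P=(x^2-1)(1-y^2),\quad
Y=\Big(x-\frac12\Big)y^2+\frac{x(x-2)}2 .
\]
The lengths $|a|,|b|,|c|$ form a nondegenerate triangle exactly when $P>0$.

Suppose that $a=1$. By Heron's formula, the component $p_\perp$ of $p$ orthogonal to $k$
has length $|p\times q|=\sqrt P/2$. The vector $k+p/b+q/c$ has the component
$-yp_\perp/(bc)$ orthogonal to $k$. Since $2p\cdot k=c^2-b^2-1$ and
$2q\cdot k=b^2-c^2-1$, its component along $k$ is $Y/(2bc)$. Therefore
\[
2bc\,\Omega=Y\cos\vartheta-y\sqrt P\,\sin\vartheta\cos\phi .
\]
The equation $\Omega=0$ has two simple roots $\phi$ exactly when
\[
\Delta:=y^2P\sin^2\vartheta-Y^2\cos^2\vartheta>0,
\]
and at these roots $|\partial_\phi\Omega|=\sqrt\Delta/(2|bc|)$. We have
$dp=\frac12|bc|\,dx\,dy\,d\phi$. Integrating in $\phi$ and rescaling to a general $a$,
we find that each of the two roots carries the measure
\begin{equation}\label{e:mu}
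d\mu_k=|k|^3\,\frac{P(1+x)^2}{4\sqrt\Delta}\,dx\,dy .
\end{equation}
Here and below $\Delta^{-1/2}$ is set to zero where $\Delta\leq0$. We take
\eqref{e:mu} as the definition of $\mu_k$.

If $k_3=0$, then the roots are $\phi=\pm\pi/2$, so $p$ and $q$ are horizontal as
well. In this case $\Omega=p_3(1/b-1/c)$, and \eqref{e:mu} reads
\begin{equation}\label{e:muplane}
d\mu_k=G\,\frac{|bc|}{|b-c|}\,dp_1\,dp_2 .
\end{equation}

\section{Functional setting}\label{s:setting}
Let
\[
\Dc=\{k\in\R^3:(k_1,k_2)\neq0\},\qquad \Pi=\{k\in\Dc:k_3=0\}.
\]
For a fixed $k\in\Dc$, the pairs $(x,y)$ for which $p$ or $q$ is vertical lie on
finitely many Lipschitz curves. Hence $p,q\in\Dc$ almost everywhere with respect to
$\mu_k$. For $m\geq0$ let $w_m=(1+|k|)^{-m}$, and let $X_m$ be the Banach space
of continuous functions on $\Dc\times\{\pm1\}$ with the finite norm
\[
\|e\|_m=\sup|e|/w_m .
\]
We call $e$ \emph{axisymmetric on $\Pi$} if its restriction to $\Pi$ depends only on
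$|k|$ and $s$.

We study the problem
\begin{equation}\label{model}
\partial_te+\nu|k|^{2\alpha}e=Q(e)+F,\qquad e(0)=e^0,
\end{equation}
where $\nu>0$, $\alpha\geq1$, and $e^0,F\in X_9$ are nonnegative and independent
of time.

\begin{definition}
A regular solution of \eqref{model} on $[0,T)$ is a nonnegative function
$e\in C([0,T);X_6)$ such that $\|e(t)\|_9$ is bounded on compact subintervals, and
for each $(k,s)$ the function $t\mapsto e(t,k,s)$ is $C^1$ and satisfies
\eqref{model}.
\end{definition}

The exponents $6$ and $9$ are chosen for convenience. By continuity, the values of
$e$ on $\Pi$ are limits of the energy density of waves with $k_3\neq0$. They do not
represent a separate two-dimensional flow.

Both $\mu_k$ and the integrand in \eqref{e:Q} are symmetric under the exchange of $(p,s_p)$ and
$(q,s_q)$. So $Q(e)=\Lc_ee$, where $\Lc_fu=K_fu-\lambda_fu$ and
\[
\begin{split}
K_fu&=2\int_{|q|\leq|p|}(b-c)^2f_q\,u_p\,d\mu_k,\\
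\lambda_f&=2\int_{|q|\leq|p|}(b-c)\big[(a-c)f_q+(b-a)f_p\big]\,d\mu_k .
\end{split}
\]
For $f\geq0$ the operator $K_f$ is positive. A splitting of this kind is used for
water waves in \cite{DIP}.

\section{A priori estimates and existence of regular solutions}\label{s:apriori}

\noindent{\bf Estimates on the collision integral.}
In the next two lemmas $C$ denotes absolute constants.

\begin{lemma}\label{l:surface}
For all $k\in\Dc$ and $\rho>0$,
\begin{equation}\label{e:surf1}
\int_{|q|\leq\rho}|b-c|\,d\mu_k\leq C\rho^{5/2}(|k|+\rho)^{3/2}.
\end{equation}
If $\rho\leq|k|/8$, then also
\begin{equation}\label{e:surf2}
\int_{|q|\leq\rho,\ ab<0}|b-c|\,d\mu_k\leq C\rho^{9/2}|k|^{-1/2}.
\end{equation}
\end{lemma}
\begin{proof}
By scaling we may take $|k|=1$. The numbers $|x|$ and $|y|$ are $|p|+|q|$ and
$\big||p|-|q|\big|$ in some order, so both lie in $[1-2\rho,1+2\rho]$. Let
$Z=(1+2\rho)^2$. As a function of $z=y^2$, $\Delta$ is a quadratic polynomial with the
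leading coefficient $-A(x)$, where
\[
A(x)=(x^2-1)\sin^2\vartheta+\big(x-\tfrac12\big)^2\cos^2\vartheta=(x-x_+)(x-x_-),
\]
\[
x_\pm=\tfrac12\big(\cos^2\vartheta\pm\sin\vartheta\sqrt{4-\cos^2\vartheta}\big)\in[-1,1].
\]
If $A>0$, then $\int\Delta^{-1/2}dz\leq\pi A^{-1/2}$. Suppose that $A<0$. Since
$\Delta\leq0$ at $z=0$ and $z=1$, its roots satisfy $z_1\leq0$ and $z_2\geq1$. For
$z\geq0$ it is positive only when $z>z_2$, and there $\Delta\geq|A|(z-z_2)$. In both
cases
\begin{equation}\label{e:inner}
\int_{y^2\leq Z}\frac{|y|\,dy}{\sqrt\Delta}=\int_0^Z\frac{dz}{\sqrt\Delta}
\leq\frac{\pi\sqrt Z}{\sqrt{|A(x)|}},
\end{equation}
and the factor $\sqrt Z$ can be omitted when $|x|>1$.

Let $\rho\leq1/8$. Then $P\leq C\rho^2$, and $x$ ranges over two intervals of length
$4\rho$ on which $|x|\geq3/4$. The midpoint of $x_+$ and $x_-$ is in $[0,1/2]$, so one
of them is at distance at least $1/4$ from $x$. Hence the integral of $|A|^{-1/2}$
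over these intervals is at most $C\sqrt\rho$, and \eqref{e:surf1} follows. If $ab<0$,
then $(1+x)^2\leq4\rho^2$, which gives \eqref{e:surf2}.

Let $\rho>1/8$. We need the bound $C\rho^4$. For $|x|\geq2$ we have $P\leq x^2$ and
$A\geq x^2/4$, so this region contributes at most $C\int_0^{1+2\rho}x^3dx\leq C\rho^4$.
For $|x|\leq2$ we have $P\leq3Z$, so this region contributes at most
$CZ^{3/2}\int_E|A|^{-1/2}dx$. Here $E$ is the set of $x\in[-2,2]$ such that $\Delta>0$
for some $z\in[0,Z]$. It is enough to show that
\[
\int_E|A|^{-1/2}\,dx\leq C\log(2Z).
\]
If $\sin\vartheta\geq1/(64Z)$, this follows from $x_+-x_-\geq\sin\vartheta$. Otherwise
$|x_\pm-\frac12|\leq1/(32Z)$. Moreover, for $|x-\frac12|\leq1/(16Z)$ and $z\in[0,Z]$ we have
$|Y|\geq1/4$ and $zP\leq Z^2$, so that $\Delta<0$. Thus on $E$ we have
$|x-\frac12|>1/(16Z)$ and $|A|\geq\frac14(x-\frac12)^2$, and the bound follows again.
\end{proof}

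For $f\in X_6$ let $f^*(\rho)=\sup_{|q|\geq\rho/2}|f|$. Sums over $\rho$ below run over
$\rho=2^n$, $n\in\mathbb Z$.

\begin{lemma}\label{l:bounds}
Let $f\in X_6$ and $0\leq m\leq9$. Then
\begin{gather}
K_{|f|}w_m+|\lambda_f|w_m\leq C\|f\|_6(1+|k|)^{5/2}w_m,\label{e:rough}\\
|\Lc_fw_m|\leq Cw_m\sum_\rho\rho^{7/2}(|k|+\rho)^{3/2}f^*(\rho)
\leq C\|f\|_6(1+|k|)^{3/2}w_m.\label{e:fine}
\end{gather}
In addition, $\lambda_f$ and $K_fu$ are continuous on $\Dc$ for every $u\in X_0$.
\end{lemma}
\begin{proof}
Consider the region where $\rho/2<|q|\leq\rho$ and $|q|\leq|p|$. There $|p|\geq|k|/2$,
so $w_m(p)\leq Cw_m(k)$. Also $|f_p|,|f_q|\leq f^*(\rho)$ and
$|a|+|b|+|c|\leq2(|k|+\rho)$. By \eqref{e:surf1}, the region contributes at most
\[
Cw_m(k)\rho^{5/2}(|k|+\rho)^{5/2}f^*(\rho)
\]
to the left side of \eqref{e:rough}. Summation gives \eqref{e:rough}.

For $\rho>|k|/8$ the same bound is sufficient for \eqref{e:fine}. Let $\rho\leq|k|/8$. On the
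part with $ab<0$ we use \eqref{e:surf2} in place of \eqref{e:surf1}. On the part with $ab>0$
we have $|b-a|\leq\rho$. The integrand of $\Lc_fw_m$ is $2(b-c)$ times
\[
f_q\big[(b-a)w_m(p)+(a-c)(w_m(p)-w_m(k))\big]-(b-a)f_p\,w_m(k),
\]
and this expression is bounded by $C\rho f^*(\rho)w_m(k)$. Now \eqref{e:surf1} gives
\eqref{e:fine}.

To prove continuity, let $k^n\to k\in\Dc$. The contribution of large $|q|$ is uniformly
small, so we may restrict $(x,y)$ to a bounded set. For almost every $(x,y)$ with $\Delta>0$,
the resonant vectors $p,q$ for $k^n$ converge to those for $k$, which belong to $\Dc$. It
remains to show that the densities $|y|\Delta^{-1/2}$ converge in $L^1_{\rm loc}$.
The discriminant of $\Delta$ in $z$ is
\[
(x^2-1)^2\sin^2\vartheta\,\big(\sin^2\vartheta-x(x-2)\cos^2\vartheta\big).
\]
For all but finitely many $x$ it is nonzero and $A(x)\neq0$. For such $x$ the roots
are simple, so the functions $\Delta^{-1/2}$ converge in $L^1_{\rm loc}(dz)$. Since
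$x_+\neq x_-$ at $k$, the right side of \eqref{e:inner} is bounded in
$L^{3/2}_{\rm loc}(dx)$ uniformly in $n$. Vitali's theorem completes the proof.
\end{proof}

\noindent{\bf Comparison principle.}
Let $f\in C([0,T];X_6)$ be nonnegative, and let $\chi(k)$ be continuous with
$0\leq\chi\leq1$. Put
\[
\Ac_f=\chi\Lc_f-\nu|k|^{2\alpha}.
\]
Since $2\alpha>3/2$, estimate \eqref{e:fine} gives
\begin{equation}\label{e:super}
\Ac_fw_m\leq Mw_m,\qquad0\leq m\leq9,
\end{equation}
where $M\geq0$ depends only on $\nu$, $\alpha$, and an upper bound for $\|f(t)\|_6$.

\begin{lemma}\label{l:comparison}
Let $u\in C([0,T];X_0)$ be $C^1$ in $t$ for each $(k,s)$.
\begin{enumerate}
\item[(a)] Suppose that $u(0)\leq0$, that $u\leq0$ for $|k|\geq R$ with some $R$, and that
$\partial_tu\leq\Ac_fu$ wherever $u>0$. Then $u\leq0$.
\item[(b)] Suppose that $\|u(t)\|_9$ is bounded and $|\partial_tu-\Ac_fu|\leq\eta(t)w_m$, where
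$0\leq m\leq9$ and $\eta$ is continuous. Then
\[
\|u(t)\|_m\leq\exp(Mt)\Big(\|u(0)\|_m+\int_0^t\eta\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Wherever $u>0$ we have $|k|<R$, so \eqref{e:rough} gives
\[
\partial_tu\leq K_fu_++|\lambda_f|u_+\leq C_{R,f}\|u_+(t)\|_0 .
\]
Hence $\|u_+(t)\|_0\leq C_{R,f}\int_0^t\|u_+\|_0$, and $u_+=0$ by Gronwall's inequality.

(b) Let $m<9$ and $\epsilon>0$. By \eqref{e:super}, part (a) applies to
\[
\pm u-\exp(Mt)\Big(\epsilon+\|u(0)\|_m+\int_0^t\eta\Big)w_m .
\]
Now let $\epsilon\to0$. The case $m=9$ follows by letting $m$ increase to $9$.
\end{proof}

\begin{theorem}\label{t:local}
Problem \eqref{model} has a unique regular solution on a maximal interval $[0,T^*)$, with $T^*>0$.
If $e^0$ and $F$ are axisymmetric on $\Pi$, then so is $e(t)$. If $T^*<\infty$, then
\begin{equation}\label{e:criterion}
\limsup_{t\to T^*}\|e(t)\|_m=\infty\qquad\text{for every }m\geq0\text{ with }m>5-2\alpha .
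\end{equation}
\end{theorem}
\begin{proof}
\emph{Existence.} Let $\chi_R$ be a continuous cutoff with values in $[0,1]$, equal to $1$
for $|k|\leq R$ and to $0$ for $|k|\geq2R$. Replace $Q(e)$ in \eqref{model} by
$\chi_R(K_{|e|}|e|-\lambda_ee)$. By Lemma~\ref{l:bounds}, this map is Lipschitz on bounded sets
of $X_6$ and of $X_9$. Duhamel's formula and the contraction principle give a solution
$e^R$, continuous in $X_6$, which exists as long as its $X_9$-norm is bounded. It satisfies
$\partial_te^R\geq-(\chi_R\lambda_{e^R}+\nu|k|^{2\alpha})e^R$, so it is nonnegative. Thus it
solves \eqref{model} with $\chi_RQ$ in place of $Q$.

Let $B=2\|e^0\|_9+2$. As long as $\|e^R\|_6\leq B$, Lemma~\ref{l:comparison}(b) gives
\begin{equation}\label{e:growth}
\|e^R(t)\|_9\leq\exp(Mt)\big(\|e^0\|_9+t\|F\|_9\big).
\end{equation}
Hence $\|e^R\|_9\leq B$ on an interval $[0,T]$ that depends only on $\nu$, $\alpha$,
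$\|e^0\|_9$, and $\|F\|_9$. For $R<R'$ the difference $u=e^R-e^{R'}$ satisfies, with $\chi=\chi_R$,
\[
\partial_tu-\Ac_{e^R}u=\chi_R\Lc_ue^{R'}+(\chi_R-\chi_{R'})Q(e^{R'}).
\]
By \eqref{e:rough}, the right side is bounded by $C(B\|u\|_6+B^2R^{-1/2})w_6$.
Lemma~\ref{l:comparison}(b) and Gronwall's inequality show that $e^R$ converges in
$C([0,T];X_6)$ as $R\to\infty$. By \eqref{e:rough} we can pass to the limit in the equation
at each $k$, and the limit is a regular solution.

\emph{Uniqueness and symmetry.} From now on $\chi=1$. The same estimate for the difference
of two regular solutions proves uniqueness. For $k\in\Pi$ the measure $\mu_k$ involves only
$p,q\in\Pi$, so this estimate also holds with all the suprema taken over $\Pi$. Thus the
restriction of $e(t)$ to $\Pi$ is determined by the restrictions of $e^0$ and $F$. Since $Q$
commutes with rotations about the vertical axis, axisymmetry on $\Pi$ is preserved.

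\emph{Continuation.} Suppose that $T^*<\infty$ and $\|e(t)\|_m\leq B$ on $[0,T^*)$, with a new
constant $B$ and with $m$ as in \eqref{e:criterion}. We may assume that $m<7/2$ and
$B\geq\|e^0\|_6+\|F\|_6+1$. For $R\geq1$ let
\[
v=B(1+R)^{6-m}w_6 .
\]
Then $e^0\leq v$ and $F\leq v$. Also $e(t)\leq v$ for $|k|\leq R$.

Let $[0,T]$ be an interval on which $e\leq2v$. There
$e^*(\rho)\leq CB\min\{\rho^{-m},R^{6-m}\rho^{-6}\}$. By \eqref{e:fine},
\[
\Ac_ev+F\leq\big(C_mB|k|^{5-m}+1-\nu|k|^{2\alpha}\big)v,\qquad|k|\geq R,
\]
with $C_m$ independent of $R$ and $T$. Fix $R$ so large that the right side is negative.
Lemma~\ref{l:comparison}(a), applied to $e-v$, gives $e\leq v$ on $[0,T]$. By continuity in
$X_6$, it follows that $e\leq v$ on $[0,T^*)$. So $\|e\|_6$ is bounded, and then $\|e\|_9$ is
bounded as in \eqref{e:growth}. The solution therefore extends beyond $T^*$, which is a
contradiction.
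\end{proof}

\section{Blow-up in finite time}\label{s:blowup}

In this section all wave vectors lie in $\Pi$, and $dk$, $dp$, $dq$ denote planar measure.
By \eqref{e:muplane}, the restriction of $e$ to $\Pi$ solves a closed equation. This
equation does not conserve $\sum_s\int_\Pi e\,dk$, because the waves in a nearly horizontal triad have
different vertical wavenumbers, so energy can move into a thinner layer around $\Pi$. As in
Kaplan's method \cite{K}, we look for a weight $\psi\geq0$ such that the moment
\[
L=\sum_s\int_\Pi|k|\,\psi(|k|)\,e\,dk
\]
satisfies a Riccati inequality. We will find a compactly supported $\psi$ for which
\[
\sum_s\int_\Pi|k|\psi\,Q(e)\,dk\gtrsim\sum_{s_p,s_q}\iint_{|q|\leq|p|}
|q|^3(|p|-|q|)\big(\psi(|p|)+\psi(|q|)\big)e_pe_q\,dp\,dq .
\]
The right side does not control $L^2$, since its kernel vanishes at $|p|=|q|$. This cannot be
avoided, as two waves with the same wavenumber and helicity generate no third wave. Cheskidov
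\cite{C} overcame a degeneracy of the flux in the viscous dyadic model by including products
of neighboring shell amplitudes in the Lyapunov function. We use a product for the same
purpose. If $L_1$ and $L_2$ are the moments over two disjoint shells, then
$H=\sqrt{L_1L_2}$ will satisfy $H'\gtrsim H^2$ once it is large.

We need some notation. For $\tau\in(0,1]$ and $\varepsilon=\pm1$, let
\[
\sigma=1+\varepsilon\tau,\qquad r=(1+\tau^2+2\tau\cos\theta)^{1/2},\qquad
\av u=\frac2\pi\int_0^\pi u\,\sin^2\theta\,d\theta .
\]
Note that $r\geq\sin\theta$. Note also that $\av{u(r)}$ is the mean of the radial function $u$
over a sphere in $\R^4$ of radius $\tau$ centered at a unit vector. Define
\[
g=\frac{(r-\sigma)^2}r,\qquad h_0=4\sigma+2g=2r+\frac{2\sigma^2}r,
\]
\[
h_1=\begin{cases}-4\sigma,&r>\tau,\\ \varepsilon h_0,&r<\tau,\end{cases}
\qquad
h_2=\begin{cases}4\sigma,&r>1,\\-h_0,&r<1.\end{cases}
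\]
By dominated convergence, $\av{h_1}$ and $\av{h_2}$ are continuous in $\tau$. For
$\ell>0$ put
\[
I_\psi(\ell,\tau,\varepsilon)=\av{h_0\,\psi(\ell r)}+\av{h_1}\psi(\ell)+\av{h_2}\psi(\ell\tau).
\]

\begin{lemma}\label{l:moment}
Let $e\in X_6$ be axisymmetric on $\Pi$, and let $\psi\in C_c(0,\infty)$. Then
\[
\sum_s\int_\Pi|k|\psi(|k|)Q(e)\,dk=\sum_{s_p,s_q}\iint_{|q|\leq|p|}
|p|^3|q|(1-\varepsilon\tau)\,I_\psi(|p|,\tau,\varepsilon)\,e_pe_q\,dp\,dq,
\]
where $\tau=|q|/|p|$ and $\varepsilon=s_ps_q$.
\end{lemma}
\begin{proof}
Write $\psi_k=\psi(|k|)$. By \eqref{e:Q} and \eqref{e:muplane}, the left side equals
\[
\sum_{s,s_p,s_q}\iint G|abc|\sgn(b-c)\,\psi_k
\big[(b-c)e_pe_q+(c-a)e_qe_k+(a-b)e_ke_p\big]dp\,dq .
\]
Each of the three terms converges absolutely by Lemma~\ref{l:surface}. The measure
$G|abc|\,dp\,dq$ is invariant under permutations of the three waves. After relabeling the
waves cyclically in the last two terms, the integrand becomes
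\[
G|abc|\,(b-c)\big[\sgn(b-c)\psi_k+\sgn(c-a)\psi_p+\sgn(a-b)\psi_q\big]e_pe_q .
\]
The coefficient of $e_pe_q$ is unchanged when $(p,s_p)$ and $(q,s_q)$ are exchanged, and when
all three helicities are reversed. So we may restrict to $|q|<|p|$, multiply by $2$, and
compute the coefficient for $b=|p|$ and $c=\varepsilon\tau|p|$.

Let $\theta$ be the angle between $p$ and $q$. Then $a=\pm|p|r$, and
\[
G|abc|\,(b-c)=|p|^3|q|(1-\varepsilon\tau)\sin^2\theta\;\frac{(r\pm\sigma)^2}r .
\]
The last fraction is $g+4\sigma$ for $a>0$ and $g$ for $a<0$. The sum over both signs of this
fraction times the bracket is $h_0\psi_k+h_1\psi_p+h_2\psi_q$. Since $e_pe_q$ does not depend on
$\theta$, we can average in $\theta$. This turns $u\sin^2\theta$ into $\frac12\av u$ and gives
the claim.
\end{proof}

We first examine $I_\psi$ for powers. The averages below may equal $+\infty$ when $\tau=1$.

\begin{lemma}\label{l:powers}
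For all $m\in\R$, $\tau\in(0,1]$, and $\varepsilon=\pm1$,
\begin{enumerate}
\item[(a)] $\av{h_0r^m}+\av{h_1}>0$;
\item[(b)] $\av{h_2}\geq\tau/25$, provided that $\varepsilon=1$ or $\tau\leq4/5$;
\item[(c)] $\av{h_0r^m}+\av{h_1}+\av{h_2}\tau^m>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\R^4$ the Laplacian of $r^{-2\gamma}$ is $4\gamma(\gamma-1)r^{-2\gamma-2}$. So for $\tau<1$
Pizzetti's expansion of the spherical mean gives
\[
\av{r^{-2\gamma}}=\sum_{n=0}^\infty\frac{(\gamma)_n(\gamma-1)_n}{n!\,(n+1)!}\,\tau^{2n},
\]
where $(\gamma)_n=\gamma(\gamma+1)\cdots(\gamma+n-1)$. In particular,
\[
\av{r^{-2}}=1,\qquad\av{r^{-4}}=(1-\tau^2)^{-1},
\]
and both formulas remain valid at $\tau=1$. For $\gamma\notin(0,1)$, Jensen's inequality gives
$\av{r^{-2\gamma}}\geq1$. For $\gamma\in(0,1)$, the coefficient with $n=1$ is at least $-1/8$. For
$n\geq2$ the absolute value of the coefficient is at most $\gamma^2(1-\gamma)/(n(n+1))$, and
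these bounds add up to at most $2/27$. The resulting estimate extends to $\tau=1$ by dominated
convergence. Since $1/8+2/27<1/5$, we have
\begin{equation}\label{e:mean}
\av{r^m}>1-\tau^2/5,\qquad m\in\R .
\end{equation}
Next, let $j(\tau)=\av{\sgn(r-1)}=\av{\one_{|\cos\theta|<\tau/2}}$. This function is concave,
$j(0)=0$, and $j(1)=\frac13+\frac{\sqrt3}{2\pi}>\frac35$. Hence
\begin{equation}\label{e:prob}
j\geq\frac{3\tau}5,\qquad\av{\one_{r<1}}=\frac{1-j}2,\qquad
\av{\one_{r<\tau}}\leq\av{\one_{\cos\theta<-1/2}}\leq\frac15 .
\end{equation}

(a) We have $2(1+\sigma^2)=4\sigma+2\tau^2$, so \eqref{e:mean} gives
\[
\av{h_0r^m}>2(1+\sigma^2)\Big(1-\frac{\tau^2}5\Big)=4\sigma+\frac25\tau^2(4-\sigma^2).
\]
If $\varepsilon=1$, then $\sigma\leq2$ and $h_1\geq-4\sigma$, which proves (a). If
$\varepsilon=-1$, then $r\geq\sigma$ and $g$ increases in $r$, so $g\leq\tau^2$ for $r\leq1$. By
\eqref{e:prob},
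\begin{equation}\label{e:h1}
\av{h_1}=-4\sigma-2\av{g\one_{r<\tau}}\geq-4\sigma-\frac25\tau^2 .
\end{equation}
Since now $\sigma\leq1$, (a) follows again.

(b) We have $\av{h_2}=4\sigma j-2\av{g\one_{r<1}}$. Let $\varepsilon=1$. Then
$\sigma^2-r^2=2\tau(1-\cos\theta)$ and $\sigma+r\geq2$, so $g\leq\tau^2(1-\cos\theta)^2/\sin\theta$.
Therefore
\[
\av{g\one_{r<1}}\leq\frac{2\tau^2}\pi\int_{\pi/2}^\pi(1-\cos\theta)^2\sin\theta\,d\theta
=\frac{14\tau^2}{3\pi}\leq\frac32\tau^2,
\]
and $\av{h_2}\geq\frac{12}5\tau(1+\tau)-3\tau^2\geq\frac95\tau$. If $\varepsilon=-1$, then
\begin{equation}\label{e:h2}
\av{h_2}\geq4\sigma j-\tau^2(1-j)\geq\frac\tau5(3\sigma^2+11\sigma-2).
\end{equation}
For $\sigma\geq1/5$ the right side is at least $\tau/25$.

(c) In view of (a) and (b), we may assume that $\varepsilon=-1$ and $\tau\geq4/5$. Let
$S=\av{r^{m+1}}$, which we may assume to be finite. Then $\av{h_0r^m}\geq2S$ and $S>4/5$. By
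\eqref{e:h1},
\[
-\av{h_1}\leq\frac65<\frac32S .
\]
We also have $S\geq\frac45\tau^{m+5}$. This is clear for $m\geq-5$. For $m<-5$, note that
$\tau^4+\tau^2\geq1$, so $\av{r^{-4}}\geq\tau^{-4}$, and Jensen's inequality gives
$S\geq\tau^{m+1}$. Finally, \eqref{e:h2} and Bernoulli's inequality give
$-\av{h_2}\leq\frac25\tau(1-4\sigma)\leq\frac25\tau^5$. Hence $-\av{h_2}\tau^m\leq S/2$, and (c)
follows.
\end{proof}

Since Lemma~\ref{l:powers} holds for every real exponent, we can let the exponent decrease
slowly from $+\infty$ to $-\infty$. This produces a compactly supported weight. For an integer
$N\geq4$ let
\[
\psi_N(\ell)=\cos^N\Big(\frac{\log\ell}N\Big)\quad\text{if }|\log\ell|<\frac{\pi N}2,
\qquad\psi_N(\ell)=0\quad\text{otherwise}.
\]

\begin{lemma}\label{l:weight}
There exists $N$ such that $\psi=\psi_N$ satisfies
\begin{equation}\label{e:key}
I_\psi(\ell,\tau,\varepsilon)\geq\frac{\tau^2}N\big(\psi(\ell)+\psi(\ell\tau)\big)
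\end{equation}
for all $\ell>0$, $\tau\in(0,1]$, and $\varepsilon=\pm1$.
\end{lemma}
\begin{proof}
Where $\psi(\rho)>0$, define the local exponent $m(\rho)=-\tan(N^{-1}\log\rho)$. For
$|\log\xi|\leq\pi N/2$,
\begin{equation}\label{e:ratio}
\frac{\psi(\rho\xi)}{\psi(\rho)}=\Big(\cos\frac{\log\xi}N+m(\rho)\sin\frac{\log\xi}N\Big)_+^N .
\end{equation}
Let $N\to\infty$, and let $\rho=\rho_N$ be such that $m(\rho)\to m\in[-\infty,\infty]$. If $m$ is
finite, then \eqref{e:ratio} converges to $\xi^m$ with all derivatives, locally uniformly on
$(0,\infty)$. If $m=+\infty$, it tends to infinity locally uniformly on $(1,\infty)$. If
$m=-\infty$, it does so on $(0,1)$.

Suppose that for every $N$ inequality \eqref{e:key} fails at some $(\ell,\tau,\varepsilon)$,
which depends on $N$. Then $\psi(\ell)$ and $\psi(\ell\tau)$ are not both zero. We pass to
subsequences freely, and assume that $\varepsilon$ is fixed and $\tau\to\tau_*\in[0,1]$.

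First let $\tau_*>1/2$. Let $\rho$ be the one of $\ell$ and $\ell\tau$ at which $\psi$ is larger,
and assume that $m(\rho)\to m$. Dividing the failed inequality by $\psi(\rho)$, we see that
$\av{h_0\psi(\ell r)}/\psi(\rho)$ is bounded. At $\tau=\tau_*$ both sets $\{r>1\}$ and
$\{r<\tau_*\}$ have positive measure, so Fatou's lemma excludes $m=\pm\infty$. For a finite $m$,
Fatou's lemma gives $\av{h_0r^m}+\av{h_1}+\av{h_2}\tau_*^m\leq0$ at $\tau=\tau_*$. This
contradicts Lemma~\ref{l:powers}(c).

Now let $\tau_*\leq1/2$. For large $N$, Lemma~\ref{l:powers}(b) gives $\av{h_2}\geq\tau^2/N$. So the
failure of \eqref{e:key} implies that $\psi(\ell)>0$ and
\begin{equation}\label{e:fail}
\av{h_0u(r)}+\av{h_1}<\frac{\tau^2}N,\qquad u(r):=\frac{\psi(\ell r)}{\psi(\ell)} .
\end{equation}
Assume that $m(\ell)\to m$. If $\tau_*>0$, then both $\{r>1\}$ and $\{r<1\}$ have positive measure in
the limit. As before, $m$ must be finite, and we obtain a contradiction with
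Lemma~\ref{l:powers}(a).

It remains to consider $\tau_*=0$. For $\tau<1/2$ we have $h_1=-4\sigma$, so \eqref{e:fail} becomes
\begin{equation}\label{e:fail0}
4\sigma\,\frac{\av{u(r)}-1}{\tau^2}+2\,\frac{\av{g\,u(r)}}{\tau^2}<\frac1N .
\end{equation}
Here $g/\tau^2\to(\cos\theta-\varepsilon)^2$ uniformly, and $\av{(\cos\theta-\varepsilon)^2}=5/4$. If
$m$ is finite, Taylor's formula gives
\[
\av{u(r)}-1=\frac{\tau^2}8\big(u''(1)+3u'(1)\big)+O(\tau^3).
\]
So the left side of \eqref{e:fail0} tends to $(m^2+2m+5)/2\geq2$, which is impossible.

Finally, let $m=\pm\infty$. The function $u$ is $C^2$. Where it is positive,
\[
ru'=nu,\qquad r^2u''+3ru'=\Big(n^2+2n-\frac{1+n^2}N\Big)u,\qquad n=m(\ell r).
\]
For $1/2<r<2$, $\arctan n$ differs from $\arctan m(\ell)$ by at most $N^{-1}\log2$. So for large
$N$ the exponent $n$ has a fixed sign there, and $|n|\geq3$. Hence on this interval $u$ is
monotone, and it is subharmonic as a radial function on $\R^4$. The first term in
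\eqref{e:fail0} is then nonnegative. The second is at least
$2\tau^{-2}\min\{\av{g\one_{r>1}},\av{g\one_{r<1}}\}$, which has a positive limit. This is again
impossible.
\end{proof}

Fix $N$ and $\psi$ as in Lemma~\ref{l:weight}, and let $\Lambda=\exp(\pi N)$. These are absolute
constants. Given radii $0<\rho_1<\rho_2$, let
\[
\psi^1(\ell)=\psi\big(\Lambda^{1/2}\ell/\rho_1\big),\qquad
\psi^2(\ell)=\psi\big(\Lambda^{-1/2}\ell/\rho_2\big).
\]
These functions are positive exactly on $(\rho_1/\Lambda,\rho_1)$ and $(\rho_2,\Lambda\rho_2)$,
respectively. For $e\geq0$ define
\[
L_i(e)=\sum_s\int_\Pi|k|\,\psi^i(|k|)\,e\,dk,\qquad H(e)=\sqrt{L_1(e)L_2(e)},
\]
and put
\[
\kappa=\frac{\rho_1^2}{N\Lambda^2}\Big(1-\frac{\rho_1}{\rho_2}\Big),\qquad
D=\nu(\Lambda\rho_2)^{2\alpha}.
\]
The following is the main theorem of the paper.

\begin{theorem}\label{t:blowup}
Let $\nu>0$ and $\alpha\geq1$, and let $e^0,F\in X_9$ be nonnegative and axisymmetric on $\Pi$. If
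$\kappa H(e^0)\geq2D$ for some radii $\rho_1<\rho_2$, then the regular solution of \eqref{model}
blows up at a time
\[
T^*\leq\frac2{\kappa H(e^0)} .
\]
For every $m\geq0$ with $m>5-2\alpha$, the function $(1+|k|)^me$ is unbounded as $t\to T^*$. In
particular, $e$ itself is unbounded if $\alpha>5/2$.
\end{theorem}
\begin{proof}
Let $e\in X_6$ be nonnegative and axisymmetric on $\Pi$. Inequality \eqref{e:key} holds for every
dilation of $\psi$. So Lemma~\ref{l:moment} gives, for $i=1,2$,
\[
\sum_s\int_\Pi|k|\psi^iQ(e)\,dk\geq\frac1N\sum_{s_p,s_q}\iint_{|q|\leq|p|}
|q|^3(|p|-|q|)\big(\psi^i(|p|)+\psi^i(|q|)\big)e_pe_q\,dp\,dq .
\]
We keep only the region where $\rho_1/\Lambda<|q|<\rho_1$ and $\rho_2<|p|<\Lambda\rho_2$. There
$|q|^3(|p|-|q|)\geq N\kappa|p||q|$. Since $\psi\leq1$, we also have
$\psi^i(|p|)+\psi^i(|q|)\geq\psi^2(|p|)\psi^1(|q|)$. Hence
\begin{equation}\label{e:lower}
\sum_s\int_\Pi|k|\psi^iQ(e)\,dk\geq\kappa L_1(e)L_2(e),\qquad i=1,2 .
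\end{equation}

By Theorem~\ref{t:local}, this applies to the solution $e(t)$ for all $t<T^*$. Write
$L_i=L_i(e(t))$ and $H=H(e(t))$. By \eqref{e:rough}, the functions $L_i$ are $C^1$. On the supports
of both weights $\nu|k|^{2\alpha}\leq D$. Therefore
\begin{equation}\label{e:system}
L_i'\geq\kappa L_1L_2-DL_i+L_i(F),\qquad i=1,2 .
\end{equation}
Wherever $H>0$, we have $2HH'=L_1'L_2+L_1L_2'$. The inequality between the arithmetic and geometric
means then gives
\begin{equation}\label{e:riccati}
H'\geq\kappa H^2-DH+H(F).
\end{equation}
Since $\kappa H(0)\geq2D$, the function $H$ increases and satisfies $H'\geq\kappa H^2/2$ on $[0,T^*)$.
Thus
\[
0<\frac1{H(t)}\leq\frac1{H(0)}-\frac{\kappa t}2,\qquad0\leq t<T^*,
\]
which proves the bound on $T^*$. The remaining assertions follow from \eqref{e:criterion}.
\end{proof}

\begin{corollary}\label{c:all}
Let $\alpha\geq1$, and let $e^0,F\in X_9$ be nonnegative and axisymmetric on $\Pi$. Suppose that $e^0$
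is not identically zero on $\Pi$. Then there exist $\nu_0>0$ and $T_0<\infty$ such that $T^*\leq T_0$
for all $\nu\in(0,\nu_0]$. Moreover, for every $\nu>0$ the solution with the initial datum $\beta e^0$
blows up in finite time if $\beta$ is large enough.
\end{corollary}
\begin{proof}
By continuity, $e^0(\cdot,s)$ is positive on an open annulus in $\Pi$ for some $s$. Choose
$\rho_1<\rho_2$ strictly between its inner and outer radii. Then $H(e^0)>0$. Now apply
Theorem~\ref{t:blowup}, noting that $D$ is proportional to $\nu$ and $H(\beta e^0)=\beta H(e^0)$.
\end{proof}

\section{Stationary spectra}\label{s:forced}

A forced and damped kinetic equation is usually expected to settle to a stationary spectrum.
We show that this cannot happen within the regular axisymmetric class when the force reaches the
slow plane and the viscosity is small.

\begin{theorem}
Let $\alpha\geq1$. Let $F\in X_9$ be nonnegative, axisymmetric on $\Pi$, and not identically zero on
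$\Pi$. Then there exist $\nu_0>0$ and $T_0<\infty$ such that the following hold for all
$\nu\in(0,\nu_0]$.
\begin{enumerate}
\item[(a)] For every nonnegative $e^0\in X_9$ that is axisymmetric on $\Pi$, including $e^0=0$, the
regular solution of \eqref{model} blows up at a time $T^*\leq T_0$.
\item[(b)] The equation $\nu|k|^{2\alpha}e=Q(e)+F$ has no nonnegative solution $e\in X_6$ that is
axisymmetric on $\Pi$.
\end{enumerate}
\end{theorem}
\begin{proof}
As in Corollary~\ref{c:all}, choose $\rho_1<\rho_2$ so that $\Gamma:=H(F)>0$. Take $\nu_0$ so small
that $D^2\leq\kappa\Gamma$ for $\nu\leq\nu_0$. Then for every number $H\geq0$,
\begin{equation}\label{e:square}
\kappa H^2-DH+\Gamma\geq\tfrac12(\kappa H^2+\Gamma)>0 .
\end{equation}

(a) Since $L_i(F)>0$, inequality \eqref{e:system} shows that $L_i>0$ for $t>0$. By \eqref{e:riccati} and
\eqref{e:square}, we have $H'\geq\frac12(\kappa H^2+\Gamma)$ on $(0,T^*)$. Hence
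\[
T^*\leq\int_0^\infty\frac{2\,dH}{\kappa H^2+\Gamma}=\frac\pi{\sqrt{\kappa\Gamma}}=:T_0 .
\]

(b) For a stationary solution, \eqref{e:lower} gives \eqref{e:system} with zero on the left side. Then
$L_1,L_2>0$, and \eqref{e:riccati} holds with zero on the left side. This contradicts
\eqref{e:square}.
\end{proof}

\end{document}
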